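\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[text={6in,8.6in},centering]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\uu}{\underline{u}}
\newcommand{\uw}{\underline{w}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{den}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{oss}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A porous medium equation with arbitrary density]{An inhomogeneous porous medium equation\\ with arbitrary density:\\ optimal data and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonnegative solutions of $\rho u_t=\Delta(u^m)$, $m>1$, with no assumption on the density $\rho$ at infinity. We characterize the initial measures for which a solution exists, and we determine the maximal existence time up to a factor depending only on $m$. We prove that uniqueness is equivalent to a Liouville property of the equation $\Delta V=\rho V^{1/m}$, which also forces every solution to have an initial trace. If $N\ge3$ and $\rho$ is comparable to any radial function, this property holds exactly when $\int\rho\,(1+|x|)^{2-N}dx=+\infty$. Under a doubling condition the optimal class of data is explicit. This covers $\rho\asymp|x|^{-\gamma}$ for every real $\gamma$, including the critical case $\gamma=2$. Finally, we show that uniqueness can fail for densities trapped between two arbitrarily close powers.
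\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns very weak solutions of the weighted porous medium problem
\begin{equation}\label{wpme}
\begin{cases}
\rho\,u_t=\Delta(u^m) & \text{in } \R^N\times(0,T)\,,\\
\rho\,u=\mu & \text{on } \R^N\times\{0\}\,,
\end{cases}
\end{equation}
where $m>1$, $N\ge1$ and $\mu$ is a Radon measure. Data and solutions are nonnegative unless we say otherwise. Writing $G_B$ for the Dirichlet Green operator of a ball $B$, we assume only that
\begin{equation}\label{H}
\rho\in L^1_\loc(\R^N)\,,\qquad \rho>0\ \text{a.e.}\,,\qquad G_B\rho\in L^\infty(B)\ \text{ for every ball } B\,.
\end{equation}
This is a purely local condition. It holds for every positive $\rho\in L^p_\loc$ with $p>\max\{1,N/2\}$.

Three questions about \eqref{wpme} go back to Widder's work on the heat equation \cite{W}: which data produce a solution, whether every solution has an initial trace, and whether the trace determines the solution. For $\rho\equiv1$ they were answered by B\'enilan, Crandall and Pierre \cite{BCP}, Aronson and Caffarelli \cite{AC}, and Dahlberg and Kenig \cite{DK,DK2}.

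Muratori and Petitt \cite{MP} considered $N\ge3$ and densities such that
\begin{equation}\label{power}
c\,(1+|x|)^{-\gamma}\le\rho(x)\le C\,|x|^{-\gamma}\,,\qquad \gamma\in[0,2)\,.
\end{equation}
They proved existence for data $\mu=\rho u_0$, of any sign, satisfying
\begin{equation}\label{X}
|\mu|(B_R)=O\big(R^{N-\gamma+\frac{2-\gamma}{m-1}}\big)\,,
\end{equation}
together with uniqueness in a growth class and blow-up for special data. Grillo, Muratori, Petitt and Simonov \cite{GMPS} then answered all three questions under \eqref{power}. Both papers need the same exponent $\gamma<2$ on the two sides of \eqref{power}. It is left open in \cite{MP} whether growing data are allowed when $\gamma\ge2$, and \cite{GMPS} singles out $\gamma=2$ as a case beyond its methods. For $\gamma>2$ even bounded solutions are not unique, see for instance \cite{GMP}. On negatively curved manifolds, whose radial theory is related to $\gamma=2$, well-posedness is known in classes defined by a pointwise growth bound \cite{GMP2,MPu}.

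We remove every assumption at infinity, by reducing the three questions to the elliptic equation
\begin{equation}\label{E}
\Delta V=\rho\,V^{1/m}\,,\qquad V\ge0\,,\qquad\text{in } \R^N.
\end{equation}
More precisely, we prove the following.
\begin{itemize}
\item Problem \eqref{wpme} is solvable if and only if an elliptic inequality with source $\mu$ is solvable. The inequality also gives the existence time, up to a factor depending only on $m$ (Theorem \ref{T1}).
\item Uniqueness holds if and only if no nontrivial solution of \eqref{E} lies below one half of another solution. In that case every solution has an initial trace. In the opposite case uniqueness fails for every admissible datum (Theorem \ref{T2}).
\item For $N\ge3$ and all densities comparable to a radial one, the uniqueness criterion becomes an integral test (Theorem \ref{T3}). Under a doubling condition, so does the existence criterion (Theorem \ref{T4}). For $\gamma=2$ uniqueness holds, and the optimal class of data is
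\[
\int_{B_R}(1+|x|)^{2-N}\,d\mu=O\big((\log R)^{\frac m{m-1}}\big)\,.
\]
\item Uniqueness can fail as soon as the two exponents in \eqref{power} differ (Proposition \ref{P5}).
\end{itemize}

We work with the time integral of $u^m$, in the tradition of the potential methods of Pierre \cite{P}. The main point in the uniqueness proof is that, after one of two solutions is slightly accelerated, the difference of their time integrals is a subsolution of a problem with \emph{zero} datum. This combines the time scaling of B\'enilan and Crandall \cite{BC} with a use of convexity familiar from Bellman equations, see e.g.\ \cite{DL}. Theorem \ref{T2} is a counterpart, for solutions of unrestricted growth, of the characterization of uniqueness of \emph{bounded} solutions in \cite{GIMP}. Other borrowed ideas are credited where they appear.

Section \ref{S2} contains the definitions and the statements. We prove existence in Section \ref{S3} and uniqueness in Section \ref{S4}. Section \ref{S5} deals with the explicit criteria and the counterexample. Three auxiliary lemmas are proved in Appendix \ref{SA}.

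\section{Preliminary material and statements of the main results}\label{S2}

Throughout, $m>1$ and $\rho$ satisfies \eqref{H}.

\subsection{Functional setting}
A \emph{potential} in a ball $B$ is a function $G_B\sigma$, where $\sigma\ge0$ is a finite measure on $B$. By \eqref{H} and Fubini's theorem, potentials belong to $L^1(B,\rho)$, the Lebesgue space of the measure $\rho\,dx$. A subharmonic function lying below a potential is nonpositive.

If $v\in L^1_\loc(\R^N)$ and $\Delta v$ is a Radon measure, then
\[
P_Bv:=v+G_B(\Delta v)
\]
is harmonic in $B$, with values between the essential infimum and supremum of $v$ in $B$. Since $B$ is arbitrary, it follows that $v\in L^1_\loc(\R^N,\rho)$.

Kato's inequality \cite{K} states that $\Delta z\ge f$, with $z,f\in L^1_\loc$, implies $\Delta z_+\ge f\chi_{\{z>0\}}$. It yields the following \emph{elliptic maximum principle}: if $\Delta z\ge f\in L^1_\loc(B)$, $f\ge0$ on $\{z>0\}$, and $z$ lies below a potential, then $z\le0$ in $B$. The last hypothesis can be replaced by asking that $z$ be continuous near $\partial B$ and nonpositive on $\partial B$.

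\subsection{Exponents and recurrent symbols}
We set $m':=m/(m-1)$. The powers $m$ and $1/m$ of signed functions are understood as odd functions. To a function $u$ we always associate
\[
w(t):=\int_0^t u(s)^m\,ds\,,
\]
and likewise $w_n$ to $u_n$, $\uw$ to $\uu$, and so on. The letters $c,C$ denote positive constants that may vary.

\subsection{Existence and uniqueness results}

\begin{den}
A solution in $(0,T)$ is a function $u\ge0$ such that $\rho u$ and $u^m$ belong to $L^1_\loc(\R^N\times(0,T))$ and $\rho u_t=\Delta(u^m)$ in the sense of distributions. It has datum $\mu$ if $w(t)\in L^1_\loc(\R^N)$ for $t<T$ and
\begin{equation}\label{dual}
\Delta w(t)=\rho u(t)-\mu\qquad\text{for a.e. } t\in(0,T)\,.
\end{equation}
We let $T(\mu)\in[0,+\infty]$ be the supremum of the times $T$ for which such a solution exists.
\end{den}

This is the usual very weak formulation of \eqref{wpme}. It implies that $\rho u(t)\to\mu$ vaguely as $t\to0$ (outside a null set of times), and that $w(t)\in L^1_\loc(\R^N,\rho)$.

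\begin{den}
Let $\tau>0$. A $(\mu,\tau)$-supersolution is a function $V\ge0$ such that $V$ and $\rho V^{1/m}$ are locally integrable and
\begin{equation}\label{super}
-\Delta V+\rho\,(V/\tau)^{1/m}\ge\mu\qquad\text{in } \mathcal D'(\R^N)\,.
\end{equation}
We let $\tau(\mu)\in[0,+\infty]$ be the supremum of the $\tau$ for which one exists.
\end{den}

\begin{thm}[Existence]\label{T1}
Let $N\ge1$. For every Radon measure $\mu\ge0$,
\begin{equation}\label{life}
\frac{\tau(\mu)}{m-1}\le T(\mu)\le (m')^m\,\tau(\mu)\,.
\end{equation}
If $T(\mu)>0$, there is a solution $\uu$ in $(0,T(\mu))$ with datum $\mu$ which is minimal, in the sense that $\uw\le w$ for every solution $u$ with datum $\mu$. It is locally bounded for $t>0$, and $t^{1/(m-1)}\uu$ is nondecreasing in $t$. For every $(\mu,\tau)$-supersolution $V$, every $R>0$ and a.e.\ $t\le\tau/(4(m-1))$,
\begin{equation}\label{smooth}
\|\uu(t)\|_{L^\infty(B_R)}^m\le C(N,m)\left[\frac{\|V\|_{L^1(B_{2R})}}{t\,R^N}+\left(\frac{\|G_{B_{2R}}\rho\|_\infty}{t}\right)^{m'}\right].
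\end{equation}
Finally, if $\mu=\rho|u_0|$ with $u_0$ of any sign, there is a function $u$ with $|u|\le\uu$ that satisfies \eqref{dual} in $(0,T(\mu))$ with datum $\rho u_0$.
\end{thm}

Uniqueness is governed by the following Liouville property:
\begin{equation}\label{L}\tag{L}
\text{if $H$ and $V$ solve \eqref{E} and $H\le\tfrac12V$, then $H\equiv0$.}
\end{equation}

\begin{thm}[Uniqueness and initial traces]\label{T2}
Let $N\ge1$.
\begin{enumerate}
\item If \eqref{L} holds, then every solution has a datum, and it coincides with the minimal solution with that datum.
\item If \eqref{L} fails, then every $\mu$ with $T(\mu)>0$, including $\mu=0$, is the datum of two different solutions in some interval $(0,T)$.
\end{enumerate}
\end{thm}

\subsection{Explicit criteria and blow-up results}
Let now $N\ge3$, and set
\[
I_\mu(R):=\int_{B_R}(1+|x|)^{2-N}\,d\mu\,,\qquad \Theta(R):=\int_{B_R}(1+|x|)^{2-N}\rho\,dx\,.
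\]
We call $\rho$ \emph{essentially radial} if there are $K,R_0\ge1$ and a measurable function $\rho_0$ such that
\begin{equation}\label{rad}
\rho_0(|x|)\le\rho(x)\le K\rho_0(|x|)\qquad\text{for a.e. } x \text{ with } |x|\ge R_0\,.
\end{equation}
No regularity, monotonicity or growth condition is imposed on $\rho_0$.

\begin{thm}[Integral test for uniqueness]\label{T3}
Let $N\ge3$ and $\rho$ be essentially radial. Then \eqref{L} holds if and only if $\Theta$ is unbounded.
\end{thm}

\begin{thm}[Optimal data and blow-up time]\label{T4}
Let $N\ge3$ and $\rho$ be essentially radial.
\begin{enumerate}
\item Suppose that $\Theta$ is unbounded and $\Theta(2R)\le D\,\Theta(R)$ for large $R$. Then
\[
\frac{c}{\ell(\mu)^{m-1}}\le T(\mu)\le\frac{C}{\ell(\mu)^{m-1}}\,,\qquad \ell(\mu):=\limsup_{R\to+\infty}\frac{I_\mu(R)}{\Theta(R)^{m'}}\,,
\]
where $c,C$ depend only on $N,m,K,D$. In particular a solution exists if and only if $\ell(\mu)<+\infty$, and it is global if and only if $\ell(\mu)=0$.
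\item Suppose that $\Theta$ is bounded. Then $T(\mu)=+\infty$ if $I_\mu$ is bounded, and $T(\mu)=0$ otherwise.
\end{enumerate}
\end{thm}

For $\rho\asymp|x|^{-\gamma}$ at infinity we obtain the following picture. The first line follows from a dyadic decomposition of $I_\mu$.
\[
\begin{array}{c|c|c}
 & \text{a solution exists if and only if} & \text{uniqueness}\\ \hline
\gamma<2 & \mu \text{ satisfies \eqref{X}} & \text{yes}\\
\gamma=2 & I_\mu(R)=O\big((\log R)^{m'}\big) & \text{yes}\\
\gamma>2 & I_\mu(R)=O(1) & \text{no}
\end{array}
\]
For $\gamma=2$ and $\mu=\rho u_0$, the critical growth of $u_0$ is thus $(\log|x|)^{1/(m-1)}$.

Assumption \eqref{rad} cannot be dropped from Theorem \ref{T3}.

\begin{pro}\label{P5}
Let $N\ge3$ and $\gamma_2<\gamma_1\le2$. There is a density with
$c\,(1+|x|)^{-\gamma_1}\le\rho\le C\,(1+|x|)^{-\gamma_2}$ for which \eqref{L} fails.
\end{pro}

\begin{oss}
For sign-changing data we prove only existence. We also do not extend the stability estimates and the sharp small-time smoothing exponent obtained in \cite{MP} under \eqref{power}.
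\end{oss}

\section{Existence}\label{S3}

\subsection{Outline of the strategy}
By \eqref{dual}, the function $w$ solves $\rho\,(w_t)^{1/m}=\Delta w+\mu$. A suitable time average of $w$ satisfies \eqref{super}. Conversely, a solution of \eqref{super} multiplied by a function of time is a barrier for $w$. To use such barriers we need a maximum principle that requires almost no regularity.

\subsection{A key maximum principle}

\begin{lem}\label{MP}
Let $B$ be a ball, $Q=B\times(0,S)$ and $z(t)=z(0)+\int_0^tg\,ds$, where $z(0)\in L^1(B)$, $z(0)\le0$ and $g\in L^1(Q)$. Assume that $z$ is bounded above and that, for a.e.\ $t$, the function $z(t)$ lies below a potential and satisfies $\Delta z(t)\ge\rho k(t)$, where $k\in L^1(Q,\rho)$. Set
\[
a:=k_-\,\chi_{\{z>0\}}\,,\qquad b:=g_+\,\chi_{\{z>0\}}\,.
\]
If $ab=0$, $b\in L^1(Q,\rho)$ and one of $a,b$ is bounded, then $z\le0$.
\end{lem}

\begin{proof}
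Extend $z_+$ and $b$ by zero to $t<0$. Kato's inequality and the chain rule give
\begin{equation}\label{mp1}
\Delta z_+(t)\ge-\rho a(t)\,,\qquad z_+(t)-z_+(t-\delta)\le\int_{t-\delta}^tb\,ds\,.
\end{equation}
For $0\le\nu\in L^1(B)$ let
\[
J_t(\nu):=2\int_Bz_+(t)\,\nu\,dx-\int_B\nu\,G_B\nu\,dx\,,\qquad E(t):=\sup_\nu J_t(\nu)\,.
\]
The function $E$ is nonnegative and lower semicontinuous, and $E(t)=0$ only if $z_+(t)=0$.

We claim that, for a.e.\ $t$, the supremum is attained at some $\nu_t\le\rho a(t)$. This is a form of the Lewy--Stampacchia inequality \cite{LS}. The convex set $\{0\le\nu\le\rho a(t)\}$ is weakly compact in $L^1(B)$, and $J_t$ is concave and upper semicontinuous. Hence $J_t$ has a maximizer $\nu_t$ on this set, and $\nu_t$ has finite energy. Put $p=G_B\nu_t$. Bounded upward variations show that $\nu_t=\rho a(t)$ on $\{z_+(t)>p\}$, so the elliptic maximum principle gives $z_+(t)\le p$. The variations $s\nu_t$ with $s\uparrow1$ give $\int z_+(t)\nu_t\ge\int p\,\nu_t$. Since $G_B$ is positive definite, every $\nu\ge0$ of finite energy satisfies
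\[
J_t(\nu)\le2\int_Bp\,\nu-\int_B\nu\,G_B\nu\le\int_Bp\,\nu_t\le J_t(\nu_t)\,.
\]
This proves the claim, and shows that $E$ is integrable.

By the claim and \eqref{mp1},
\[
E(t)-E(t-\delta)\le J_t(\nu_t)-J_{t-\delta}(\nu_t)\le2\int_B\rho\,a(t)\int_{t-\delta}^tb\,ds\,dx\,.
\]
Integrating over $t\in(0,t_1)$, we get
\[
\frac1\delta\int_{t_1-\delta}^{t_1}E\,dt\le2\iint_Q\rho\,a\left(\frac1\delta\int_{t-\delta}^tb\,ds\right)dx\,dt\,.
\]
As $\delta\to0$ the right-hand side tends to $2\iint\rho\,ab=0$, whichever of $a,b$ is bounded. Thus $E=0$ almost everywhere.
\end{proof}

\subsection{Approximate problems and \emph{a priori} estimates}

\begin{pro}\label{approx}
Let $B$ be a ball, $h\ge0$ be bounded and harmonic in $B$, and $u_0\in L^\infty(B)$. There is a function $u=\cS_B(u_0,h)\in C([0,+\infty);L^1(B,\rho))$, bounded by $\|u_0\|_\infty\vee\|h\|_\infty^{1/m}$, such that
\begin{equation}\label{ap1}
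w(t)=t\,h+G_B(\rho u_0-\rho u(t))\,.
\end{equation}
It is nondecreasing in $u_0$ and $h$, and for fixed $h$ it defines a contraction semigroup in $L^1(B,\rho)$. Moreover,
\begin{equation}\label{scal}
\cS_B(\lambda u_0,\lambda^mh)(t)=\lambda\,u(\lambda^{m-1}t)\qquad\forall\lambda>0\,.
\end{equation}
If $u_0\ge0$, then $t^{1/(m-1)}u$ is nonnegative and nondecreasing in $t$.
\end{pro}

\begin{proof}
Define an operator in $L^1(B,\rho)$ by letting $Au=f$ if $u^m=h+G_B(\rho f)$. It is accretive, because $\int_{\{G_B\sigma>0\}}\sigma\ge0$ for all $\sigma\in L^1(B)$, see \cite{BS}. By Lemma \ref{A1} its resolvents are everywhere defined, and monotone in their argument and in $h$. They preserve the stated bound by the elliptic maximum principle. The domain of $A$ is dense, since it contains $(h+\varphi)^{1/m}$ for all $\varphi\in C_c^\infty(B)$.

By the Crandall--Liggett theorem \cite{CL}, the implicit Euler scheme for $u_t+Au=0$ converges in $L^1(B,\rho)$, locally uniformly in time, to a contraction semigroup. Summing the steps of the scheme and using bounded convergence, we obtain \eqref{ap1}. Monotonicity and \eqref{scal} are inherited from the scheme. As in \cite{BC}, for $u_0\ge0$ and $\lambda\ge1$ they give $\lambda u(\lambda^{m-1}t)\ge u(t)\ge0$, which is the last assertion.
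\end{proof}

\begin{pro}\label{comp}
Let $u_n=\cS_{B_n}(u_{0n},h_n)$, where $u_{0n}\ge0$ and $\rho u_{0n}\to\mu$ in $\mathcal D'(\R^N)$. Suppose that, for every $R$, the quantity $\limsup_n\|w_n(t)\|_{L^1(B_R)}$ is finite for $t<T$ and tends to $0$ as $t\to0$. Then a subsequence converges a.e.\ to a locally bounded solution $u$ in $(0,T)$ with datum $\mu$, and $w_n(t)\to w(t)$ in $L^1_\loc$ for all $t<T$.
\end{pro}

\begin{proof}
Let $0<t<t'<T$. The monotonicity of $t^{1/(m-1)}u_n$ gives, for a.e.\ $t$,
\[
-\Delta u_n(t)^m\le\frac{\rho\,u_n(t)}{(m-1)t}\,,\qquad u_n(t)^m\le\frac{(t'/t)^{m'}}{t'-t}\,w_n(t')\,.
\]
Hence, by Lemma \ref{A2}(1), for $n\ge2R$ we have
\begin{equation}\label{loc}
\|u_n(t)\|^m_{L^\infty(B_R)}\le C\left[\frac{(t'/t)^{m'}}{(t'-t)R^N}\,\|w_n(t')\|_{L^1(B_{2R})}+\left(\frac{\|G_{B_{2R}}\rho\|_\infty}{t}\right)^{m'}\right].
\end{equation}
So $\{u_n\}$ is locally bounded in $\R^N\times(0,T)$, and both $w_n(t)$ and $\Delta w_n(t)$ are bounded in $L^1_\loc$. Along a subsequence, $w_n(t)$ therefore converges a.e.\ for all rational $t$. For a.e.\ $x$ the function $w_n(x,\cdot)$ is convex in the variable $-t^{-1/(m-1)}$, so the derivatives $\partial_tw_n=u_n^m$ converge a.e.\ as well. We can now pass to the limit in $\Delta w_n=\rho u_n-\rho u_{0n}$, using \eqref{loc} for positive times and the hypothesis near $t=0$.
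\end{proof}

\subsection{Proof of existence}

\begin{proof}[Proof of Theorem \ref{T1}] We divide the proof into five steps.

\medskip\noindent\textsc{Step 1} (Necessity).
We use a test-function argument in the spirit of \cite{BP}. Let $u$ be a solution in $(0,T)$ with datum $\mu$. For $S<T$ set
\begin{equation}\label{VS}
\psi(t):=(1-t/S)^{m'},\qquad V^S:=\int_0^Su^m\psi\,dt=\int_0^Sw\,|\psi'|\,dt\,.
\end{equation}
Since $|\psi'|=m'\psi^{1/m}/S$, equation \eqref{dual} and Jensen's inequality give
\[
\Delta V^S+\mu=\rho\,\frac{m'}{S}\int_0^S(u^m\psi)^{1/m}dt\le m'\rho\,(V^S/S)^{1/m}.
\]
Thus $V^S$ is a $(\mu,S/(m')^m)$-supersolution. This proves the upper bound in \eqref{life}.

\medskip\noindent\textsc{Step 2} (Approximating the datum).
Let $0<\tau<\tau(\mu)$. Lemma \ref{A1} provides solutions of $v+G_{B_R}(\rho(v/\tau)^{1/m})=G_{B_R}\mu$. By the elliptic maximum principle they increase with $R$ and lie below every $(\mu,\tau)$-supersolution. Their limit $v_\tau$ is thus the least $(\mu,\tau)$-supersolution. It satisfies \eqref{super} with equality and is nondecreasing in $\tau$.

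Testing the equation shows that $\tau^{-1/m}\rho\,v_\tau^{1/m}$ stays bounded in $L^1_\loc$ as $\tau\to0$. Since $\rho>0$ a.e., it follows that $v_\tau\downarrow0$, and therefore $\rho\,(v_\tau/\tau)^{1/m}=\mu+\Delta v_\tau\to\mu$. Take $\tau_n\to0$ and set
\[
u_{0n}:=(v_{\tau_n}/\tau_n)^{1/m}\wedge K_n\,,\qquad u_n:=\cS_{B_n}(u_{0n},0)\,,
\]
where $K_n$ is so large that the truncation error is at most $1/n$ in $L^1(B_n,\rho)$. Then $\rho u_{0n}\to\mu$, and
\begin{equation}\label{sub}
\Delta(v_{\tau_n}+w_n)\ge\rho u_n-\mu\,,\qquad w_n\le G_{B_n}(\rho u_{0n})\in L^\infty(B_n)\,.
\end{equation}

\medskip\noindent\textsc{Step 3} (Sufficiency).
Let $V$ be a $(\mu,\tau)$-supersolution, let $\tau_n\le\tau$, and put $f(t):=(1-(m-1)t/\tau)^{-1/(m-1)}$, so that $f'=f^m/\tau$. Consider $z=v_{\tau_n}+w_n-fV$. We have $z(0)\le0$ and $z\le w_n$. By \eqref{sub} and $f\ge1$, Lemma \ref{MP} applies with
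\[
k=u_n-f\,(V/\tau)^{1/m},\qquad g=u_n^m-f^m\,V/\tau\,,
\]
the function $b$ being bounded. Hence
\begin{equation}\label{bar}
w_n(t)\le f(t)\,V\qquad\text{for } t<\tau/(m-1)\,.
\end{equation}
Choosing $V=v_\tau$ with $\tau$ small, we see that the hypothesis of Proposition \ref{comp} near $t=0$ holds. That proposition then gives the lower bound in \eqref{life}.

\medskip\noindent\textsc{Step 4} (Minimality).
Let $u$ be any solution in $(0,T)$ with datum $\mu$, and let $\varepsilon_n:=(m')^m\tau_n$. By Step 1, $v_{\tau_n}\le V^{\varepsilon_n}\le w(\varepsilon_n)$. We apply Lemma \ref{MP} to $z(t)=v_{\tau_n}+w_n(t)-w(t+\varepsilon_n)\le w_n(t)$, with
\[
k=u_n(t)-u(t+\varepsilon_n)\,,\qquad g=u_n(t)^m-u(t+\varepsilon_n)^m,
\]
and obtain $w_n(t)\le w(t+\varepsilon_n)$. Therefore Proposition \ref{comp} applies in the whole interval $(0,T(\mu))$, and the limit $\uu$ is minimal. The monotonicity in time passes to the limit. Estimate \eqref{smooth} follows from \eqref{bar} and \eqref{loc} with $t'=2t$.

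\medskip\noindent\textsc{Step 5} (Sign-changing data).
Let $\mu=\rho|u_0|$. Steps 3 and 4 also apply to $\bar u_n:=\cS_{B_n}(|u_0|\wedge n,0)$, with $0$ in place of $v_{\tau_n}$. So $\bar u_n\to\uu$ a.e.\ along a subsequence. For $i,j\le n$ let
\[
u_n^{ij}:=\cS_{B_n}\big((u_0^+\wedge i)\chi_{B_i}-(u_0^-\wedge j)\chi_{B_j},\,0\big)\,,\qquad\text{so that}\quad |u_n^{ij}|\le\bar u_n\wedge(i\vee j)\,.
\]
Fix $i,j$ and $R$. By \eqref{scal} and contractivity, the functions $(u_n^{ij})^m$ are equicontinuous at each $t>0$ with values in $L^1(B_R,\rho)$. Their averages over a fixed time interval are uniformly bounded and have Laplacians bounded in $L^1$, so these averages are precompact in $L^1(B_R,\rho)$. By the Ascoli--Arzel\`a theorem, along a diagonal subsequence $u_n^{ij}\to u^{ij}$ a.e.\ for all $i,j$. The limits satisfy \eqref{dual} with their own data. They increase with $i$, decrease with $j$, and satisfy $|u^{ij}|\le\uu$. We conclude by dominated convergence, letting $i\to\infty$ and then $j\to\infty$.
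\end{proof}

\section{Uniqueness}\label{S4}

From now on, unqualified sub- and supersolutions refer to \eqref{E}. They are nonnegative functions $V$, with $V,\rho V^{1/m}\in L^1_\loc$, such that $\Delta V\ge\rho V^{1/m}$ or $\Delta V\le\rho V^{1/m}$, respectively. Subsolutions are preserved under multiplication by constants larger than $1$, and supersolutions under multiplication by constants in $(0,1)$.

Suppose that $0\not\equiv H\ge0$ and that $\theta:=\inf\{s:\,H\le sV\}$ is less than $1$. We then fix $\theta_0\in(\theta^m,\theta)$ and set $c_0:=\theta_0^{1/m}-\theta\in(0,1)$, so that
\begin{equation}\label{gap}
H^{1/m}-\theta\,V^{1/m}\ge c_0\,V^{1/m}\qquad\text{on } \{H\ge\theta_0V\}\,.
\end{equation}

\begin{lem}\label{LL}
The following statements hold.
\begin{enumerate}
\item Let $V$ be a supersolution, and let $V_R$ solve $V_R+G_{B_R}(\rho V_R^{1/m})=P_{B_R}V$. Then $0\le V_R\le V$, and $V-V_R$ lies below a potential. As $R\to+\infty$, $V_R$ decreases to a solution of \eqref{E} which lies above every subsolution $H\le V$.
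\item Let $H\not\equiv0$ be a subsolution and $V$ a supersolution, with $H\le\theta V$ for some $\theta<1$. Then for every $\varepsilon>0$ there is a nontrivial subsolution of the form $(H-sV)_+$ below $\varepsilon V$. Moreover, \eqref{L} fails.
\item If $-\Delta p\ge\rho$ for some $0\le p\in L^1_\loc(\R^N)$, then \eqref{L} fails.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The function $V_R\ge0$ exists by Lemma \ref{A1}, and $V-V_R=G_{B_R}(\rho V_R^{1/m}-\Delta V)$. The elliptic maximum principle gives $V_R\le V$, and also $H\le V_R$ for every subsolution $H\le V$ in $B_R$. The latter includes $H=V_{R'}$ for $R'>R$.

(2) Let $\theta$ be optimal and $s\in(\theta_0,\theta)$. Then $Z:=(H-sV)_+\not\equiv0$ and $Z\le(\theta-s)V$. By Kato's inequality and \eqref{gap},
\[
\Delta Z\ge c_0\,\rho\,V^{1/m}\chi_{\{Z>0\}}\ge c_0\,(\theta-s)^{-1/m}\rho\,Z^{1/m}.
\]
So $Z$ is a subsolution when $s$ is close to $\theta$. Taking $2Z\le V$ and using (1) twice, we find a solution $V_2\ge2Z$, and then a solution $V_1$ with $Z\le V_1\le V_2/2$.

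(3) We may assume that $\operatorname{ess\,inf}p=0$. Then (2) applies to $H=(1/2-p)_+$ and $V=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}] We assume \eqref{L} in the first three steps.

\medskip\noindent\textsc{Step 1} (Solutions with a datum are minimal).
Let $u$ be a solution in $(0,T)$ with datum $\mu$. Fix $\lambda>1$ and $\varepsilon,S>0$ with $\lambda S+\varepsilon<T$. Since $\uw\le w$, it suffices to prove that
\[
\zeta(t):=w(t)-\uw(\lambda t+\varepsilon)\le0\qquad\text{for } t\in[0,S]\,.
\]
The function $\hat u(t):=\uu(\lambda t+\varepsilon)$ is bounded on $B_R\times[0,S]$ for every $R$. We have $\Delta\zeta=\rho(u-\hat u)\ge-\rho\hat u$ and $\zeta\le w(S)$. By \eqref{H} and the mean value inequality, $\zeta$ is then bounded above on $B_R\times[0,S]$ for every $R$.

Let $S'\in(S,T)$. A small multiple $V$ of the function $V^{S'}$ in \eqref{VS} is a supersolution, and $w(S)\le AV/2$ for some $A>0$. Let $V_R$ be the functions that Lemma \ref{LL}(1) associates with $V/2$. By \eqref{L} and Lemma \ref{LL}(2), $V_R\downarrow0$.

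By convexity there is a constant $C_\lambda$ such that
\begin{equation}\label{conv}
(\alpha+\beta)^m\le\lambda\,\alpha^m+C_\lambda\,\beta^m\qquad\forall\alpha,\beta\ge0\,.
\end{equation}
Let $F$ solve $F'=C_\lambda F^m$, $F(0)=A$, on an interval $[0,\delta]$. Suppose that $\zeta(t_0)\le0$, which is true for $t_0=0$. For $t_0\le t\le(t_0+\delta)\wedge S$, consider in $B_R$ the function
\[
z(t):=\zeta(t)-F(t-t_0)\,V_R\le A\,(V/2-V_R)\,.
\]
It lies below a potential, and in the notation of Lemma \ref{MP}
\[
k=u-\hat u-F\,V_R^{1/m},\qquad g=u^m-\lambda\,\hat u^m-C_\lambda F^m\,V_R\,.
\]
By \eqref{conv}, $k<0$ implies $g\le0$. On $\{z>0\}$ we have $FV_R\le\zeta$, so $a$ is bounded. Also $b\le u^m$ is integrable with respect to $\rho$. Hence $z\le0$. Letting $R\to+\infty$, we get $\zeta\le0$ up to time $(t_0+\delta)\wedge S$. As $\delta$ does not depend on $t_0$, finitely many repetitions reach $S$.

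\medskip\noindent\textsc{Step 2} (Arbitrary solutions near $t=0$).
Let now $u$ be any solution in $(0,T)$. For a.e.\ $s$, the function $u(s+\cdot)$ is a solution with datum $\rho u(s)$, so it is minimal by Step 1. Thus $u$ is locally bounded and, letting $s\to0$, $t^{1/(m-1)}u$ is nondecreasing. We claim that
\begin{equation}\label{Y0}
Y:=\lim_{t\downarrow0}t^{1/(m-1)}u(t)=0\,.
\end{equation}
The solutions $\varepsilon^{1/(m-1)}u(x,\varepsilon t)$ decrease to $t^{-1/(m-1)}Y$ as $\varepsilon\downarrow0$, so $-\Delta Y^m=\rho Y/(m-1)$. If $Y\not\equiv0$, the superharmonic function $Y^m$ is locally bounded away from zero. As in \cite{BK}, the concavity of $s\mapsto s^{1/m'}$ then gives $-\Delta(mY^{m-1})\ge\rho$. This contradicts Lemma \ref{LL}(3).

\medskip\noindent\textsc{Step 3} (Initial traces).
Fix $R$, and let $B=B_{2R}$, $U(t):=G_B(\rho u(t))$ and $q:=G_B(\rho\chi_{B_R})$. For a.e.\ $s<t$,
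\begin{equation}\label{tr1}
\int_s^tu^m=U(s)-U(t)+P_B\int_s^tu^m=U(s)-U(t)+\int_s^t\eta\,.
\end{equation}
Here $\eta(t)$ is a bounded nonnegative harmonic function in $B$. It exists because $t\mapsto P_B\int_s^tu^m$ is nondecreasing and locally Lipschitz. By Harnack's inequality, $\eta(t)$ is comparable in $B_R$ to $\beta(t):=\eta(0,t)$.

Choose $c_1,c_2,c_3>0$, independent of time, such that in $B_R$ we have $c_1\beta q\le\eta$, $c_2q\ge1$ and $c_3\,q\le\inf_{B_R\times B_R}G_B$. Let $\phi\ge0$ solve
\begin{equation}\label{tr2}
\phi'=c_1\beta-c_2\phi^m\quad\text{for } t>s\,,\qquad \phi(s)=c_3\int_{B_R}\rho u(s)\,dx\,.
\end{equation}
The function $z=\phi q-U$ satisfies $\Delta z=\rho k$ and $z_t=g$, where
\[
k=u-\phi\chi_{B_R}\,,\qquad g=\phi'q-\eta+u^m.
\]
We have $z(s)\le0$ in $B_R$, hence in $B$ by the elliptic maximum principle. If $k<0$, then $x\in B_R$ and $u<\phi$, so $g\le0$. Lemma \ref{MP} gives $\phi q\le U$. Integrating over $B$, we find $\phi(t)\le C\int_B\rho u(t)\,dx$, with $C$ independent of $s$.

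By \eqref{Y0} we can therefore fix $t_1$ such that $\phi(t_1)^{m-1}\le[2(m-1)c_2t_1]^{-1}$ for a.e.\ $s<t_1$. Once positive, $\phi$ stays positive and satisfies $(\phi^{1-m})'\le(m-1)c_2$. It follows that $\phi^{m-1}\le[(m-1)c_2t_1]^{-1}$ on $[s,t_1]$. By \eqref{tr2}, both $\int_{B_R}\rho u(s)\,dx$ and $\int_s^{t_1}\beta\,dt$ remain bounded as $s\to0$.

Since $R$ is arbitrary, \eqref{tr1} now shows that $w(t)\in L^1_\loc$ for $t<T$. Then $\rho u(s)=\rho u(t)-\Delta\int_s^tu^m$ converges as $s\to0$ to a nonnegative distribution $\mu$, and \eqref{dual} holds. Together with Step 1, this proves (1).

\medskip\noindent\textsc{Step 4} (Nonuniqueness).
Let $0\not\equiv H\le V/2$ be solutions of \eqref{E}. Being subharmonic, they are locally bounded. Let $\theta,\theta_0,c_0$ be as in \eqref{gap}, and let $h_n:=P_{B_n}V=V+G_{B_n}(\rho V^{1/m})$. With $u_{0n}$ and $u_n$ as in the proof of Theorem \ref{T1}, set
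\[
u_n^0:=\cS_{B_n}(0,h_n)\,,\qquad \tilde u_n:=\cS_{B_n}(u_{0n},h_n)\,.
\]
Let $f'=f^m$ with $f(0)=1$. Fix $S\le1$ so small that $f(S)\le2$ and $c_0^mS\le\theta-\theta_0$. We claim that, for $t\le S$,
\begin{gather}
H-(\theta-c_0^m\,t)V\le w_n^0(t)\le f(t)V\,,\label{nu1}\\
w_n(t)+w_n^0(t)\le\tilde w_n(t)\le w_n(2^{m-1}t)+w_n^0(2^{m-1}t)\,.\label{nu2}
\end{gather}
In each of the four inequalities we apply Lemma \ref{MP} to the difference $z$ of the two sides. All functions are bounded, $z(0)\le0$, and $z$ lies below a potential by \eqref{ap1}. It remains to check that $ab=0$. For the first inequality, \eqref{gap} gives $k\ge c_0V^{1/m}-u_n^0$ on $\{z>0\}$, while $g=c_0^mV-(u_n^0)^m$. For the second, $k=u_n^0-fV^{1/m}$ and $g=(u_n^0)^m-f^mV$. For \eqref{nu2} we use $\alpha^m+\beta^m\le(\alpha+\beta)^m\le2^{m-1}(\alpha^m+\beta^m)$.

The function $u_n^0$ is nondecreasing in time, because it starts from $0$ and the semigroup preserves order. So \eqref{nu1} improves to $w_n^0(t)\le2tV/S$. By \eqref{nu2}, Proposition \ref{comp} applies to $\tilde u_n$ on a short time interval. The limit has datum $\mu$ and satisfies
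\[
\tilde w(t)\ge\uw(t)+\big(H-(\theta-c_0^m\,t)V\big)_+\,.
\]
The last term is nontrivial for $t>0$, by the definition of $\theta$.
\end{proof}

\section{Explicit criteria and blow-up}\label{S5}

Here $N\ge3$. In the first two subsections we assume \eqref{rad}, and we set $\rho_0=0$ on $(-\infty,R_0)$. For a Radon measure $\sigma$ let
\[
\cN[\sigma](R):=\int_{R_0}^{R\vee R_0}\frac{\sigma(B_r)}{|\partial B_r|}\,dr\,.
\]
We identify functions of $R$ with radial functions. If $\sigma$ is radial and vanishes in $B_{R_0}$, then $\Delta\cN[\sigma]=\sigma$. For every $\sigma\ge0$, Fubini's theorem gives
\begin{equation}\label{N1}
c(N)\,\big[I_\sigma(R/2)-I_\sigma(R_0)\big]\le\cN[\sigma](R)\le C(N)\,I_\sigma(R)\,.
\end{equation}
The spherical mean of a $(\mu,\tau)$-supersolution $V$ is $\overline V(R)=\overline V(R_0)+\cN[\Delta V](R)$ for $R\ge R_0$. Jensen's inequality on spheres therefore yields
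\begin{equation}\label{N2}
\overline V+\cN[\mu]\le C_V+K\tau^{-1/m}\,\cN\big[\rho_0\overline V^{1/m}\big]\qquad\text{on } [R_0,+\infty)\,,
\end{equation}
for a constant $C_V$ independent of $R$.

\subsection{The integral test for uniqueness}

\begin{proof}[Proof of Theorem \ref{T3}]
If $\Theta$ is bounded, we apply Lemma \ref{LL}(3) to the Newtonian potential of $\rho$. Let then $\Theta$ be unbounded, and suppose by contradiction that $0\not\equiv H\le V/2$ solve \eqref{E}. Set
\[
\kappa(t,d):=d\int_{t-d}^{t+d}\rho_0(r)\,dr\,.
\]
Let $|y|>2R_0$ and $d\le|y|/2$. Integrating over spheres centered at the origin, we find
\begin{equation}\label{kap}
\|G_{B_d(y)}\rho\|_\infty\le C\,\kappa(|y|,d)\,,\qquad \big(G_{B_{d/2}(y)}\rho\big)(y)\ge c\,\kappa(|y|,d/4)\,.
\end{equation}
Since $\kappa(|y|,d)\to0$ as $d\to0$, any function whose Laplacian is locally bounded by a multiple of $\rho$ is continuous in $\{|x|>2R_0\}$. This applies to $H$ and $V$. The function $M(R):=\max_{\partial B_R}V$ is thus continuous, nondecreasing and positive for large $R$. We distinguish two cases.

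\medskip\noindent\textsc{Case 1}: $\liminf_{R\to+\infty}M(1.01R)/M(R)<+\infty$.

Let $W\ge1$ solve the Volterra equation $W=1+\cN[\rho_0W^{1/m}]$. It is a supersolution, and $W\to+\infty$ by \eqref{N1}. Use \eqref{N2} with $\mu=0$ and $\tau=1$, and take $A>C_V\vee K^{m'}$. Then $\overline V<AW$, since at a first contact point we would have $\overline V\le C_V+A(W-1)$. By subharmonicity, $M(R)\le C\,\overline V(1.01R)$. Hence $V\le CW$ on a sequence of spheres with radii tending to infinity.

Lemma \ref{LL}(2) now provides a nontrivial subsolution $Z$ with $Z\le W/2$ on these spheres. By the elliptic maximum principle, $Z\le W/2$ in $\R^N$. Let $\theta,\theta_0,c_0$ be the constants in \eqref{gap} for the pair $(Z,W)$, and take $s\in(\theta_0,\theta)$ with $\theta-s\le c_0/2$. For $r>R_0$ let
\[
\Phi_r:=c_0\,\cN\big[\rho_0W^{1/m}\chi_{B_r^c}\big]\ge c_0W-C_r\,.
\]
The function $z=Z-sW-\Phi_r$ is negative for large $|x|$. It satisfies $\Delta z\ge\rho\,(Z^{1/m}-(s+c_0)W^{1/m})$, and the right-hand side is nonnegative on $\{z>0\}$ by \eqref{gap}. Thus $z\le0$, so $Z\le sW$ in $B_r$. As $r$ is arbitrary, this contradicts the definition of $\theta$.

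\medskip\noindent\textsc{Case 2}: $M(1.01R)/M(R)\to+\infty$.

Let $\theta,\theta_0,c_0$ now refer to the pair $(H,V)$. We will find $c>0$ and arbitrarily large spheres on which $H\le(\theta-c)V$. The elliptic maximum principle extends this inequality to $\R^N$, which contradicts the definition of $\theta$.

By Lemma \ref{A2}(2) and \eqref{kap}, there is $C_1\ge1$ such that
\begin{equation}\label{har}
V(y)\le C_1\Big(\inf_{B_{d/2}(y)}V+\kappa(|y|,d)^{m'}\Big)\qquad\text{for } |y|>2R_0\,,\ d\le|y|/2\,.
\end{equation}
For large $j$ let $s_j$ be the first radius with $M(s_j)=(2C_1)^j$, and let $r_j:=s_j-s_{j-1}$. Then $s_j\to+\infty$, and eventually $r_j\le s_j/100$. Applying \eqref{har} with $d=2r_j$ at a maximum point of $V$ on $\partial B_{s_j}$, we get
\begin{equation}\label{Mk}
M(s_j)\le2C_1\,\kappa(s_j,2r_j)^{m'}.
\end{equation}

There are infinitely many $j$ with $s_{j+48}-s_j\ge24\,r_j$. Otherwise, for every large $j$ we could find $i\in(j,j+48]$ with $r_i<r_j/2$ and $s_i-s_j<24\,r_j$, and iterating would show that $\{s_j\}$ is bounded. Take such a $j$, and apply Lemma \ref{A3} to the measure $\rho_0(r)\,dr$ and the interval $[s_j-2r_j,s_j+2r_j]$. We obtain $t^*\in[s_j/2,s_{j+48}]$ and $d^*\le t^*/2$ such that, by \eqref{Mk},
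\begin{equation}\label{good}
M(t^*)\le C_2\,\kappa(t^*,d^*)^{m'},\qquad \kappa(t^*,d)\le C_2\,\kappa(t^*,d/4)\quad\forall d\le d^*.
\end{equation}
The constant $C_2$, like all those below, does not depend on $j$.

Let $|y|=t^*$ with $V(y)>0$, and put $\delta:=1/(2C_1\vee C_2)$. By \eqref{good} and continuity, there is $d\le d^*$ with $\kappa(t^*,d)^{m'}=\delta V(y)$. By \eqref{har}, $V\ge V(y)/(2C_1)$ in $B:=B_{d/2}(y)$. Consider the potential $p:=\varepsilon\,V(y)^{1/m}\,G_B\rho$. By \eqref{kap} we can fix $\varepsilon>0$, independent of $y$, such that
\[
p\le(\theta-\theta_0)V\,,\qquad -\Delta p\le c_0\,\rho\,V^{1/m}\qquad\text{in } B\,.
\]
Then $z=H-\theta V+p$ lies below $p$. On $\{z>0\}$ we have $H\ge\theta_0V$, so $\Delta z\ge0$ there by \eqref{gap}. Hence $z\le0$. Using \eqref{kap} and \eqref{good}, we conclude that
\[
\theta V(y)-H(y)\ge p(y)\ge c\,V(y)^{1/m}\,\kappa(t^*,d)=c\,\delta^{1/m'}\,V(y)\,.
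\]
The resulting inequality is trivial where $V(y)=0$. So $\partial B_{t^*}$ is a sphere of the required kind.
\end{proof}

\subsection{Optimal data and blow-up time}

\begin{proof}[Proof of Theorem \ref{T4}]
By \eqref{life}, it is enough to prove the statements with $\tau(\mu)$ in place of $T(\mu)$.

\medskip\noindent\textsc{Step 1} (Necessity).
Let $V$ be a $(\mu,\tau)$-supersolution and $V^*(R):=\max_{[R_0,R]}\overline V$. By \eqref{N1} and \eqref{N2}, both $V^*$ and $\cN[\mu]$ are at most $C_V+C\tau^{-1/m}\,\Theta\,(V^*)^{1/m}$. Young's inequality and \eqref{N1} then give
\[
I_\mu(R/2)\le C'+C\,\tau^{-1/(m-1)}\,\Theta(R)^{m'},
\]
with $C=C(N,m,K)$ and $C'$ independent of $R$. In case (1) it follows that $\ell(\mu)\le C\tau^{-1/(m-1)}$. In case (2) it follows that $I_\mu$ is bounded. Conversely, if $I_\mu$ is bounded, the Newtonian potential of $\mu$ is a $(\mu,\tau)$-supersolution for every $\tau$. This proves (2).

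\medskip\noindent\textsc{Step 2} (Sufficiency in case (1)).
The Newtonian potential of $\mu$ may now diverge. We replace it by a superharmonic function with a larger Riesz measure, as in Miles' theorem on entire functions \cite{Mi}.

Let $\Gamma(|x|)$ be the fundamental solution of $-\Delta$. For $|y|\ge1$ put $r=|y|/2$. Let $g_y$ be the Green function of $\{|x|>r\}$ with pole $y$, extended by zero. Then $-\Delta g_y=\delta_y-\omega_y$, where the measure $\omega_y$ on $\partial B_r$ has density
\[
\frac{|y|^2-r^2}{|\partial B_1|\,r\,|x-y|^N}\le\frac{3}{|\partial B_r|}\,.
\]
The Laplacian of $(\Gamma(r)-\Gamma(|x|))_+$ is the uniform probability measure on $\partial B_r$. Therefore
\[
e_y:=g_y-3\,(\Gamma(r)-\Gamma(|x|))_+
\]
satisfies $-\Delta e_y\ge\delta_y$, vanishes in $B_r$, and is at least $-3\Gamma(r)$. It follows that
\[
p:=\Gamma*(\mu\chi_{B_1})+\int_{|y|\ge1}e_y\,d\mu(y)
\]
is locally integrable, with $-\Delta p\ge\mu$ and $p(x)\ge-C\,I_\mu(2|x|)$.

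Next let $\Phi:=\cN[\rho_0\,\Theta^{1/(m-1)}]$. By \eqref{N1}, \eqref{rad} and doubling, for large $R$
\[
\Phi(R)\ge c\int_{R_0}^{R/2}\Theta^{1/(m-1)}\,d\Theta\ge c\,\Theta(R)^{m'}.
\]
Let $L>\ell(\mu)$. By doubling, $p\ge-CL\,\Theta^{m'}$ for large $|x|$. We can thus choose $A=A(N,m,K,D)$, and then a constant $A'$, such that $V:=p+AL\,\Phi+A'\ge L\,\Theta^{m'}$ in $\R^N$. Then
\[
\Delta V+\mu\le AL\,\rho\,\Theta^{1/(m-1)}\le A\,L^{1/m'}\rho\,V^{1/m},
\]
so that $\tau(\mu)\ge A^{-m}L^{1-m}$.
\end{proof}

\subsection{A nonradial counterexample}

\begin{proof}[Proof of Proposition \ref{P5}]
Fix $\gamma\in(\gamma_2,\gamma_1)$ and let $\alpha:=(2-\gamma)m'>0$. Since $N\ge3$, there is a spherical cap $\Sigma$ whose first Dirichlet eigenvalue is $\alpha(\alpha+N-2)$. Let $Y>0$ be the eigenfunction. For $\beta\in(0,\alpha)$, let $\tilde Y\ge1$ solve
\[
-\Delta_{\mathbb S^{N-1}}\tilde Y-\beta(\beta+N-2)\,\tilde Y=1\quad\text{in } \Sigma\,,\qquad \tilde Y=1\quad\text{on } \partial\Sigma\,.
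\]
In the cone over $\Sigma$, with $r=|x|$, the function $r^\alpha Y$ is harmonic and $\psi:=r^\beta\tilde Y$ satisfies $-\Delta\psi=r^{\beta-2}$. Set $\xi:=r^\alpha Y/\psi$ and $A:=4m'-1$. Define a $C^{1,1}$ function by $F(s)=(s-1)_+^{2m'}$ for $s\le2$ and $F(s)=2m's-A$ for $s\ge2$.

Let $V:=\psi F(\xi)$ in the cone and $V:=0$ outside. Its support is a closed subset of the open cone, and
\[
\Delta V=\big(\xi F'(\xi)-F(\xi)\big)\,r^{\beta-2}+\psi\,F''(\xi)\,|\nabla\xi|^2.
\]
On $\{\xi>2\}$ we have $\Delta V=Ar^{\beta-2}$ and $r^\beta\le V\le Cr^\alpha$, so that
\[
c\,r^{\beta-2-\alpha/m}\le V^{-1/m}\Delta V\le C\,r^{\beta/m'-2}.
\]
On $\{1<\xi\le2\}$ we have $F'+F''\le CF^{1/m}$ and $|\nabla\xi|\le Cr^{\alpha-\beta-1}$, so that
\[
V^{-1/m}\Delta V\le C\,r^{\beta/m'-2+2(\alpha-\beta)}.
\]
All three exponents tend to $-\gamma$ as $\beta\uparrow\alpha$. We fix $\beta$ such that they lie in $(-\gamma_1,-\gamma_2)$.

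Define $\rho:=V^{-1/m}\Delta V$ on $\{\xi>2\}$ and $\rho:=C(1+|x|)^{-\gamma_2}$ elsewhere, with $C$ large. Then $\rho$ obeys the stated bounds and $V$ is a supersolution. The function $H:=\frac12(V-A\psi)_+$, extended by zero, is nontrivial and is supported in $\{\xi>2\}$. By Kato's inequality,
\[
\Delta H\ge A\,r^{\beta-2}\chi_{\{H>0\}}=\rho\,V^{1/m}\chi_{\{H>0\}}\ge\rho\,H^{1/m}.
\]
Since $H\le V/2$, property \eqref{L} fails by Lemma \ref{LL}(2).
\end{proof}

\appendix
\section{Some technical results}\label{SA}

\begin{lem}\label{A1}
Let $B$ be a ball, $\Lambda>0$, $\sigma$ a finite signed measure on $B$, and $h\ge0$ a harmonic function in $L^1(B)\cap L^1(B,\rho)$. There is a unique $v\in L^1(B)\cap L^1(B,\rho)$ with
\[
v+\Lambda\,G_B(\rho v^{1/m})=h+G_B\sigma\,.
\]
It is nondecreasing in $h$ and $\sigma$. In particular, $v\ge0$ if $\sigma\ge0$.
\end{lem}

\begin{proof}
Let $\bar v:=h+G_B|\sigma|$, and let $\mathcal T$ be the truncation to $[-\bar v,\bar v]$. The operator $G_B$ is compact in $L^1(B)$, and $\rho\,\bar v^{1/m}\in L^1(B)$. By Schauder's theorem, the map $v\mapsto h+G_B\sigma-\Lambda G_B(\rho(\mathcal Tv)^{1/m})$ has a fixed point in $L^1(B)$. The elliptic maximum principle applied to $\pm v-\bar v$ gives $\mathcal Tv=v$. The same principle gives monotonicity and uniqueness.
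\end{proof}

\begin{lem}\label{A2}
Let $v\ge0$ be bounded in $B=B_{2R}(y)$, and let $\mathcal K:=\|G_B\rho\|_\infty$. The following bounds hold with $C=C(N,m)$.
\begin{enumerate}
\item If $-\Delta v\le\Lambda\rho v^{1/m}$, then $\sup_{B_R(y)}v\le C\big(R^{-N}\|v\|_{L^1(B)}+(\Lambda\mathcal K)^{m'}\big)$.
\item If $\Delta v=\Lambda\rho v^{1/m}$, then $\sup_{B_R(y)}v\le C\big(\inf_{B_R(y)}v+(\Lambda\mathcal K)^{m'}\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a$ denote the first term in the relevant bracket, $M(r):=\sup_{B_r(y)}v$, and $3R/2\le r<r'\le2R$. Put $p:=\Lambda G_{B_{r'}(y)}(\rho v^{1/m})\le\Lambda\mathcal K\,M(r')^{1/m}$. In case (1) we apply the mean value inequality to the subharmonic function $v-p$. In case (2) we apply Harnack's inequality to the harmonic function $v+p$. Either way, by Young's inequality,
\begin{align*}
M(r)&\le C\Big(\frac{R}{r'-r}\Big)^{N}\big(a+\Lambda\mathcal K\,M(r')^{1/m}\big)\\
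&\le\frac12M(r')+C\Big(\frac{R}{r'-r}\Big)^{Nm'}\big(a+(\Lambda\mathcal K)^{m'}\big)\,.
\end{align*}
The claim follows by iterating along the radii $2R-\vartheta^iR/2$, where $\vartheta\in(0,1)$ satisfies $\vartheta^{Nm'}>1/2$.
\end{proof}

The last lemma is a point selection argument, similar in spirit to the doubling lemma of \cite{PQS}. We write $J(t,d):=[t-d,t+d]$.

\begin{lem}\label{A3}
Let $\sigma\ge0$ be a Radon measure on $\R$ with $\sigma(J(s,r))>0$. There are $t^*\in J(s,12r)$ and $d^*\le3r$ such that $d^*\sigma(J(t^*,d^*))\ge r\,\sigma(J(s,r))$ and
\[
\sigma(J(t^*,d))\le20^3\,\sigma(J(t^*,d/4))\qquad\forall d\in(0,d^*]\,.
\]
\end{lem}

\begin{proof}
Call $J(t,d)$ good if $\sigma(J(t,5d))\le20\,\sigma(J(t,d))$. If it is not good, one of the ten intervals of radius $d/2$ that make up $J(t,5d)$ has at least twice its mass. We pass to that interval and repeat. The centers move by at most $10d$ in total, so the procedure stops if the initial mass is positive. It ends at a good interval $J(t',d')$ with
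\[
|t'-t|\le10d\,,\qquad d'\le d\,,\qquad d'\sigma(J(t',d'))\ge d\,\sigma(J(t,d))\,.
\]

Let $J_0=J(t_0,d_0)$ be obtained in this way from $J(s,r)$. Given $J_i=J(t_i,d_i)$, split it into twenty equal parts, and let $J_{i+1}$ be obtained from the heaviest one. Then
\[
d_{i+1}\le d_i/20\,,\qquad |t_{i+1}-t_i|\le3d_i/2\,,\qquad \sigma(J_{i+1})\ge\sigma(J_i)/20\,.
\]
The limit $t^*$ of the centers satisfies $|t^*-t_i|\le2d_i$, so $J_i\subset J(t^*,3d_i)\subset J(t_i,5d_i)$. Set $d^*:=3d_0$. If $3d_{i+1}<d\le3d_i$, then
\[
\sigma(J(t^*,d))\le20\,\sigma(J_i)\le20^3\,\sigma(J_{i+2})\le20^3\,\sigma(J(t^*,d/4))\,.\qedhere
\]
\end{proof}

\end{document}
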